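\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sy}{\mathcal{S}_2}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\du}{{\scriptscriptstyle\vee}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\gram}{Gram}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\gl}{GL}
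\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{The Average Gram Spectrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averaging the Gram spectrahedra of all sums of squares of degree $2d$ in $n$ variables gives a convex body, their fiber body. Vill described its boundary for binary sextics and ternary quartics. We determine its singular points and their normal cones for all $n$ and $d$. For binary forms of degree $2d\ge 6$ there is exactly one singular point. Its normal cone is full-dimensional and consists of the quadratic forms that are nonnegative on all real-rooted forms of degree $d-2$. In every other case the boundary is of class $C^1$. We also find the largest faces for quartics in any number of variables, and the largest dimension of a proper face up to an error of two in general. Non-exposed faces exist except for binary quartics and sextics. Finally, the fiber body of binary sextics, formed with the $L^1$-norm, is not semi-algebraic.
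\end{abstract}

\maketitle

\section{Introduction}

In \cite{Vill23} Vill investigates the convex body obtained by averaging Gram spectrahedra. The construction is as follows. If a form $f$ of degree $2d$ in $n$ variables is a sum of squares, its positive semidefinite (psd) Gram matrices form a compact convex set $\gram(f)$. Choose a point $\gamma(f)\in\gram(f)$, measurably in $f$, and form the integral
\[
\int_{\|f\|\le 1}\gamma(f)\,\mathrm{d}f
\]
over all sums of squares of norm at most one. The set of all such integrals is the fiber body $\F=\F_{n,2d}$. A singular point of $\F$, that is, a point whose normal cone has dimension at least two, records a property shared by all Gram spectrahedra: two independent linear functionals can be minimized simultaneously on every one of them.

The construction goes back to the fiber polytopes of Billera and Sturmfels \cite{BS}. It was extended to convex bodies by Esterov \cite{Est} and studied further by Mathis and Meroni \cite{MM}. Gram matrices of polynomials are treated in \cite{CLR}, and \cite{CPSV} surveys the resulting spectrahedra. Their faces were analyzed in \cite{Sch} for binary forms and in \cite{Vill21} for ternary quartics.

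Using these descriptions and computer algebra, Vill determines the boundary structure of $\F$ in two cases. For binary sextics, $\F$ is strictly convex and has exactly one singular point \cite[Theorem 5.2]{Vill23}. For ternary quartics it has no singular point, and it has a $2$-dimensional family of $3$-dimensional faces \cite[Theorem 6.5]{Vill23}. He asks whether a point with a full-dimensional normal cone exists for binary forms of higher degree, whether all faces are exposed, and whether the body for sextics is semi-algebraic \cite[Remarks 7.2, 3.8, 7.1]{Vill23}.

In this paper we classify the singular points for all $n$ and $d$. For binary forms of any degree $2d\ge6$ there is exactly one, and its normal cone is the cone of quadratic forms that are nonnegative on the real-rooted forms of degree $d-2$ (Theorem \ref{thm:binary}). For $n\ge3$ there is none, whatever the degree (Theorem \ref{thm:smooth}). The proofs need neither computer calculations nor the facial structure of a general Gram spectrahedron. We pass instead to forms on the boundary of the cone of sums of squares whose Gram spectrahedra have dimension two or three.

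We also extend the statement about large faces. Every proper face of $\F$ has codimension at least $2n-3$. For quartics this bound is attained and we list the faces attaining it. In all higher degrees we exhibit faces of codimension $2n-1$ (Theorem \ref{thm:faces}). It follows that $\F$ has non-exposed faces unless $n=2$ and $d\le3$ (Corollary \ref{cor:exposed}). For binary sextics and the $L^1$-norm we compute a second derivative of the support function and deduce that $\F$ is not semi-algebraic (Theorem \ref{thm:sextics}).

Along the way we characterize the linear functionals that have a minimizer of rank at most two on the Gram spectrahedron of every positive binary form (Corollary \ref{cor:rank2}). The closest earlier result is due to McCullough \cite{McC}, who proved that every diagonal entry of the Gram matrix is maximized by the factor with all zeros in one half-plane. From our point of view this is an instance of Newton's inequalities (Example \ref{ex:newton}). For Hermitian Gram matrices, extremal properties of this factor are classical in control theory, see \cite{Wil}.

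The paper is organized as follows. Section \ref{sec:prelim} fixes notation and Section \ref{sec:tools} contains the tools for normal cones. We apply them to binary forms in Section \ref{sec:binary} and to forms in more variables in Section \ref{sec:more}. Section \ref{sec:faces} deals with large faces and Section \ref{sec:sextics} with semi-algebraicity. Section \ref{sec:questions} lists what is left open.

\section{Fiber bodies and Gram spectrahedra}\label{sec:prelim}

Throughout, $n,d\ge2$. We write $R_k=\R[x_1,\dots,x_n]_k$ and denote by $\Sigma\subseteq R_{2d}$ the cone of sums of squares. For a subspace $U\subseteq R_k$ let $\sy U\subseteq U\otimes U$ be the space of symmetric tensors. A tensor $G\in U\otimes U$ is a bilinear form on the dual space $U^\du$. It is also a polynomial function on $\R^n\times\R^n$, by $(p\otimes q)(\xi,\eta)=p(\xi)q(\eta)$, and we multiply tensors as polynomials. Put
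\[
p\odot q=p\otimes q+q\otimes p,\qquad p\wedge q=p\otimes q-q\otimes p .
\]

Let $\mu\colon\sy R_d\to R_{2d}$, $p\otimes p\mapsto p^2$, be the Gram map. We set
\[
W=\ker\mu,\qquad W_U=W\cap\sy U,\qquad \gram(f)=\{G\in\sy R_d\colon G\succeq0,\ \mu(G)=f\}.
\]
Since $W$ contains no nonzero psd tensor, $\mu$ is proper on the psd cone. If $f\in\interior\Sigma$, then $\gram(f)$ contains a positive definite tensor and has dimension $\dim W$. Polarization is the linear map $f\mapsto\tilde f$ from $R_{2d}$ to $\sy R_d$ that sends $l^{2d}$ to $l^d\otimes l^d$ for all $l\in R_1$. It satisfies $\mu(\tilde f)=f$.

\begin{dfn}
Fix any norm on $R_{2d}$ and let $B=\{f\in\Sigma\colon\|f\|\le1\}$. The \emph{fiber body} is the compact convex set
\[
\F=\Big\{\int_B\gamma(f)\,\mathrm{d}f\colon\ \gamma\text{ measurable},\ \gamma(f)\in\gram(f)\text{ for all }f\in B\Big\}.
\]
\end{dfn}

Up to translation and the normalization of Lebesgue measure, this is the body $\Sigma_\mu K$ of \cite{Vill23}. The set $\F$ and each $\gram(f)$ lie in translates of $W$, so directions are elements $w\in W^\du$. We extend them linearly to $\sy R_d$ when needed. For a compact convex set $A$ in a translate of $W$, let $h_A(w)$ be the minimum of $w$ on $A$, and let $A^w$ be the face on which it is attained. This face does not depend on the extension. The \emph{normal cone} of $z\in\F$ is
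\[
\normal(z)=\{w\in W^\du\colon z\in\F^w\}.
\]

\begin{prop}[{\cite[Proposition 2.7, Lemmas 2.9, 2.10]{MM}}]\label{prop:MM}
Let $u,w\in W^\du$. A point $\int_B\gamma(f)\,\mathrm{d}f$ of $\F$ lies in $\F^w$ if and only if $\gamma(f)\in\gram(f)^w$ for almost all $f$. Moreover,
\[
h_\F(w)=\int_Bh_{\gram(f)}(w)\,\mathrm{d}f,\qquad h_{\F^w}(u)=\int_Bh_{\gram(f)^w}(u)\,\mathrm{d}f .
\]
\end{prop}

The first formula, applied to $\pm w$, gives $\dim\F=\dim W$. The second, applied to $\pm u$, shows that $u$ is constant on $\F^w$ if and only if it is constant on $\gram(f)^w$ for almost all $f\in\Sigma$. Here we may replace $B$ by $\Sigma$ because $\gram(cf)=c\gram(f)$ for $c>0$.

The next statement is strong duality for a strictly feasible semidefinite program.

\begin{prop}\label{prop:duality}
Let $f\in\interior\Sigma$ and $w\in W^\du$. Then $w$ has a linear extension $M$ to $\sy R_d$ that vanishes on $\gram(f)^w$ and satisfies $M(p\otimes p)\ge0$ for all $p\in R_d$.
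\end{prop}

We also need generators of $W$. That $W$ is spanned by tensors of rank three is known from \cite{HLMP}. We include a short proof of the version we use.

\begin{lem}\label{lem:span}
If $n=2$, then $W=\Delta^2\cdot\sy R_{d-2}$, where $\Delta=x_1\wedge x_2$. For every $n$, the space $W$ is spanned by the tensors $(p\otimes p)(l\wedge m)^2$, where $l,m\in R_1$ and $p$ is a product of $d-2$ elements of $\spn(l,m)$.
\end{lem}

\begin{proof}
Let $n=2$. A tensor $T\in W$ vanishes at $(\xi,\eta)$ whenever $\xi$ and $\eta$ are proportional, so $\Delta$ divides $T$. The quotient is antisymmetric and hence again divisible by $\Delta$. This proves the first claim. The products of real linear forms have nonempty interior in $R_{d-2}$, so their tensor squares span $\sy R_{d-2}$. This proves the second claim for $n=2$.

For general $n$, the tensors $l^d\odot m^d$ span $\sy R_d$. The projection $G\mapsto G-\widetilde{\mu(G)}$ onto $W$ maps $l^d\odot m^d$ into $W_{\R[l,m]_d}$, and we apply the binary case to this space.
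\end{proof}

\section{Normal cones of the fiber body}\label{sec:tools}

By \cite[Theorem 3.10]{Vill23}, the normal cones of $\F$ are determined by those of almost all fibers. Our starting point is that a singular point imposes a condition on every fiber, including the very small ones over the boundary of $\Sigma$.

\begin{dfn}
Two directions $w_1,w_2\in W^\du$ are \emph{compatible} if they have a common minimizer on $\gram(f)$ for every $f\in\Sigma$.
\end{dfn}

In this case every minimizer of $w_1+w_2$ on $\gram(f)$ minimizes both $w_1$ and $w_2$.

\begin{lem}\label{lem:compatible}
For every $z\in\F$, any two elements $w_1,w_2$ of $\normal(z)$ are compatible.
\end{lem}

\begin{proof}
Write $h_f=h_{\gram(f)}$. A common minimizer on $\gram(f)$ exists if and only if
\[
\delta(f):=h_f(w_1+w_2)-h_f(w_1)-h_f(w_2)
\]
is zero. By Proposition \ref{prop:MM} this holds for almost all $f\in\Sigma$. For fixed $w$ the function $f\mapsto h_f(w)$ is convex on $\Sigma$, hence continuous on $\interior\Sigma$. Thus $\delta=0$ on $\interior\Sigma$.

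Now let $f\in\Sigma$ and $f_0\in\interior\Sigma$. We have $h_{f+\epsilon f_0}(w)\le h_f(w)+\epsilon h_{f_0}(w)$ for $\epsilon>0$. As $\epsilon\to0$, the minimizers of $w$ on $\gram(f+\epsilon f_0)$ stay bounded and their limit points lie in $\gram(f)$. Therefore
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0^+}h_{f+\epsilon f_0}(w)=h_f(w),
\end{equation}
and $\delta(f)=0$ follows.
\end{proof}

We call a subspace $U\subseteq R_d$ \emph{saturated} if $\gram(\mu(G))\subseteq\sy U$ for every psd $G\in\sy U$. The following examples are standard.

\begin{lem}\label{lem:saturated}
Choose any basis of $R_1$ as variables. Let $U\subseteq R_e$ be spanned by all monomials of degree $e$ whose exponents lie in a given convex set, and let $p\ne0$ be a product of $d-e$ real linear forms. Then $pU$ is saturated.
\end{lem}

\begin{proof}
Let $f$ be a sum of squares of elements of $U$ and suppose $p^2f=\sum f_i^2$. A linear factor of $p$ divides each $f_i$, since all $f_i$ vanish on its real zeros. Removing these factors one at a time gives $f_i=pg_i$ with $f=\sum g_i^2$. The exponents of $g_i$ lie in one half of the Newton polytope of $f$ \cite[Theorem 1]{Rez}, so $g_i\in U$.
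\end{proof}

The next proposition applies the idea of rank one completions from \cite[Remark 3.4]{Vill23} to a saturated subspace. A direction rarely has such a completion on all of $W$, but it often has one on a small space $W_U$.

\begin{prop}\label{prop:rank1}
Let $w_1,w_2$ be compatible, let $w=w_1+w_2$, and let $U$ be saturated. Assume that there is $\lambda\in U^\du$ with $w(T)=T(\lambda,\lambda)$ for all $T\in W_U$. Then the restrictions of $w_1$ and $w$ to $W_U$ are linearly dependent.
\end{prop}

\begin{proof}
We may assume that $w$ is nonzero on $W_U$, so that $\lambda\ne0$. Choose a psd $G\in\sy U$ whose kernel in $U^\du$ is $\R\lambda$, and put $f=\mu(G)$. For $G'\in\gram(f)$ we have $G'-G\in W_U$, and so
\[
w(G'-G)=G'(\lambda,\lambda)\ge0 .
\]
Thus $G$ minimizes $w$, and therefore also $w_1$. If $T\in W_U$ satisfies $w(T)=T(\lambda,\lambda)>0$, then $G+\epsilon T$ is positive definite on $U^\du$ for small $\epsilon>0$. It lies in $\gram(f)$, so $w_1(T)\ge0$. A linear functional that is nonnegative on the open half-space $\{w>0\}$ of $W_U$ is a multiple of $w$ on $W_U$.
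\end{proof}

\section{Binary forms}\label{sec:binary}

In this section $n=2$ and $d\ge3$. By Lemma \ref{lem:span} we have $\dim\F=\binom d2$, and a direction $w\in W^\du$ is the same as a quadratic form
\[
q_w\colon R_{d-2}\to\R,\qquad q_w(p)=w\big(\Delta^2(p\otimes p)\big).
\]
A binary form is \emph{real-rooted} if it is a product of real linear forms. Let
\[
C_d=\{w\in W^\du\colon q_w(p)\ge0\text{ for all real-rooted }p\in R_{d-2}\}.
\]
This is a closed convex semi-algebraic cone. It is full-dimensional because it contains every $w$ for which $q_w$ is psd.

When convenient we set $x_1=t$, $x_2=1$. Tensors then become polynomials $G(s,t)$, and $\Delta=s-t$. A positive definite $f\in R_{2d}$ factors uniquely as $f=g\bar g$, where $g$ has positive leading coefficient and $d$ zeros in the open upper half-plane. Write $g=a+ib$ with real $a,b$ and put
\[
\theta_f=a\otimes a+b\otimes b\in\gram(f),\qquad\Theta=\int_B\theta_f\,\mathrm{d}f\in\F .
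\]
The integral exists since $\theta_f$ is continuous on $\interior\Sigma$ and the boundary of $\Sigma$ has measure zero. We prove the following theorem. The case $d=3$ is in \cite[Theorems 5.2, 5.6]{Vill23}.

\begin{thm}\label{thm:binary}
The normal cone of $\Theta$ is $C_d$, and $\F^w=\{\Theta\}$ for every nonzero $w\in C_d$. Every other boundary point of $\F$ has a $1$-dimensional normal cone.
\end{thm}

\begin{rem}
The map $w\mapsto q_w\big((t-t_1)\cdots(t-t_{d-2})\big)$ sends $W^\du$ injectively to the space of symmetric polynomials in $t_1,\dots,t_{d-2}$ of degree at most two in each variable. Both spaces have dimension $\binom d2$, so this is an isomorphism, a case of Hermite reciprocity. It identifies $C_d$ with the cone of all nonnegative polynomials of this kind.
\end{rem}

We first show that the directions in $C_d$ are minimized at $\theta_f$. The idea of evaluating at the zeros of $a$ is familiar from M.~Riesz's interpolation proof of Bernstein's inequality.

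\begin{lem}\label{lem:formula}
Let $f$ be positive definite. Then $a$ has $d$ distinct real zeros $t_1,\dots,t_d$, and the numbers $\kappa_i=-b(t_i)/a'(t_i)$ are positive. Put $a_{ij}=a/\big((t-t_i)(t-t_j)\big)$. For every $G\in\gram(f)$ there are unit vectors $v_1,\dots,v_d\in\R^{d+1}$ such that
\begin{equation}\label{eq:formula}
G-\theta_f=\Delta^2\sum_{i<j}\kappa_i\kappa_j\big(1-\langle v_i,v_j\rangle\big)\,a_{ij}\otimes a_{ij}.
\end{equation}
\end{lem}

\begin{proof}
The first claim is the Hermite--Biehler theorem. Indeed, along the real line $\arg g$ has positive derivative $(ab'-a'b)/f$ and increases from $-d\pi$ to $0$. So $a$ has $d$ distinct real zeros, and $a'b<0$ at each of them.

For $k<l$ the product $a_{ij}(t_k)a_{ij}(t_l)$ vanishes unless $(k,l)=(i,j)$, and
\[
(t_i-t_j)^2\,a_{ij}(t_i)\,a_{ij}(t_j)=-a'(t_i)a'(t_j)\ne0 .
\]
Hence the $\binom d2$ tensors $a_{ij}\otimes a_{ij}$ are linearly independent and form a basis of $\sy R_{d-2}$. By Lemma \ref{lem:span} we can write $G-\theta_f=\Delta^2\sum_{i<j}c_{ij}\,a_{ij}\otimes a_{ij}$.

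Since $G$ is psd, $G(s,t)=\langle v(s),v(t)\rangle$ for a polynomial map $v\colon\R\to\R^{d+1}$. We have $|v(t_i)|^2=f(t_i)=b(t_i)^2$, so $v_i=v(t_i)/b(t_i)$ is a unit vector. Evaluating $G-\theta_f$ at $(t_i,t_j)$ gives
\[
b(t_i)b(t_j)\big(\langle v_i,v_j\rangle-1\big)=-c_{ij}\,a'(t_i)a'(t_j),
\]
which is \eqref{eq:formula}.
\end{proof}

\begin{prop}\label{prop:inside}
Let $0\ne w\in C_d$ and let $f$ be positive definite. Then $\gram(f)^w=\{\theta_f\}$.
\end{prop}

\begin{proof}
Let $G\in\gram(f)$. The forms $a_{ij}$ are real-rooted, so $w(G-\theta_f)\ge0$ by \eqref{eq:formula}. Assume that equality holds and $G\neq\theta_f$. Then the $v_i$ are not all equal, so the graph on $\{1,\dots,d\}$ whose edges are the pairs with $v_i\ne v_j$ is connected.

For each edge $\{i,j\}$ we have $q_w(a_{ij})=0$. Since $a_{ij}$ has simple real zeros, all forms near it are real-rooted. So $q_w$ has a local minimum at $a_{ij}$, which means that $a_{ij}$ lies in the radical of $q_w$. Now
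\[
(t_i-t_j)\,a_{ij}=\frac a{t-t_i}-\frac a{t-t_j},
\]
and the $d$ polynomials $a/(t-t_i)$ are linearly independent. Their differences along the edges of a connected graph span a space of dimension $d-1=\dim R_{d-2}$. Hence $q_w=0$, a contradiction.
\end{proof}

We turn to the directions outside $C_d$. Let $0\neq p\in R_{d-3}$ and let $l,m$ be a basis of $R_1$ with $l\wedge m=\Delta$. Multiplying $l\otimes l$, $l\odot m$ and $m\otimes m$ by $(p\otimes p)\Delta^2$ gives a basis of $W_{pR_3}$. For $\lambda\in(pR_3)^\du$ put $\lambda_j=\lambda(p\,l^{3-j}m^j)$. The values of the three basis tensors at $(\lambda,\lambda)$ are
\begin{equation}\label{eq:cubic}
2(\lambda_0\lambda_2-\lambda_1^2),\qquad2(\lambda_0\lambda_3-\lambda_1\lambda_2),\qquad2(\lambda_1\lambda_3-\lambda_2^2).
\end{equation}
The following lemma is essentially \cite[Lemma 5.7]{Vill23}.

\begin{lem}\label{lem:cubic}
Assume that the quadratic form $l\mapsto q_w(pl)$ on $R_1$ takes a negative value. Then there is $\lambda\in(pR_3)^\du$ with $w(T)=T(\lambda,\lambda)$ for all $T\in W_{pR_3}$, and such that $T(\lambda,\cdot)\ne0$ for all nonzero $T\in W_{pR_3}$.
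\end{lem}

\begin{proof}
Choose $l,m$ so that they diagonalize this quadratic form and $q_w(pl)<0$. We need the values \eqref{eq:cubic} to be $q_w(pl)$, $0$ and $q_w(pm)$. Take $\lambda_0=\lambda_2=0$, choose $\lambda_1\ne0$ with $-2\lambda_1^2=q_w(pl)$, and put $\lambda_3=q_w(pm)/(2\lambda_1)$. At this point the gradients of the three quadrics are proportional to $(0,1,0,0)$, $(\lambda_3,0,-\lambda_1,0)$ and $(0,\lambda_3,0,\lambda_1)$. They are linearly independent, which is the second claim.
\end{proof}

\begin{prop}\label{prop:outside}
Let $w_1,w_2$ be compatible and assume $w=w_1+w_2\notin C_d$. Then $w_1$ and $w_2$ are linearly dependent.
\end{prop}

\begin{proof}
Define a polynomial on $R_1^{d-2}$ by $P(l_1,\dots,l_{d-2})=q_w(l_1\cdots l_{d-2})$, and define $P_1$ in the same way from $w_1$. Consider the tuples $\mathbf l=(l_2,\dots,l_{d-2})$ for which $P(\cdot,\mathbf l)$ takes a negative value. They form an open set, which is nonempty since $w\notin C_d$. For such a tuple let $p=l_2\cdots l_{d-2}$, where $p=1$ if $d=3$.

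The space $pR_3$ is saturated by Lemma \ref{lem:saturated}. By Lemma \ref{lem:cubic} and Proposition \ref{prop:rank1}, the restrictions of $w_1$ and $w$ to $W_{pR_3}$ are linearly dependent. Thus
\[
P_1(l,\mathbf l)\,P(l',\mathbf l)=P_1(l',\mathbf l)\,P(l,\mathbf l)\qquad(l,l'\in R_1).
\]
This polynomial identity holds on a nonempty open set, hence everywhere. So the rational function $P_1/P$ does not depend on its first argument. Being symmetric, it is constant. By Lemma \ref{lem:span}, $w_1$ is a multiple of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Propositions \ref{prop:inside} and \ref{prop:MM} give $\F^w=\{\Theta\}$ for $0\ne w\in C_d$. In particular $C_d\subseteq\normal(\Theta)$. Suppose there is $w_1\in\normal(\Theta)\smallsetminus C_d$. As $C_d$ is closed and of dimension at least three, we find a small $w_2\in C_d$, linearly independent of $w_1$, with $w_1+w_2\notin C_d$. This contradicts Lemma \ref{lem:compatible} and Proposition \ref{prop:outside}. Hence $\normal(\Theta)=C_d$.

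Let $z\ne\Theta$ be a boundary point. Then $\normal(z)\neq\{0\}$ and $\normal(z)\cap C_d=\{0\}$. The sum of two linearly independent elements of $\normal(z)$ would therefore lie outside $C_d$, giving the same contradiction. So $\dim\normal(z)=1$.
\end{proof}

\begin{cor}\label{cor:rank2}
For $0\ne w\in W^\du$ the following are equivalent.
\begin{enumerate}
\item $w\in C_d$.
\item For every positive definite $f$, the only minimizer of $w$ on $\gram(f)$ is $\theta_f$.
\item For every positive definite $f$, some minimizer of $w$ on $\gram(f)$ has rank at most two.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:inside} it remains to show that (3) implies (1). Let $w\notin C_d$. Then Lemma \ref{lem:cubic} applies to some real-rooted $p$ and gives $\lambda\in(pR_3)^\du$. Let $G\in\sy(pR_3)$ be psd with kernel $\R\lambda$, so of rank three, and let $f=\mu(G)$. As in the proof of Proposition \ref{prop:rank1}, a minimizer $G'$ of $w$ on $\gram(f)$ satisfies $G'(\lambda,\lambda)=0$. Hence $(G'-G)(\lambda,\cdot)=0$, and so $G'=G$. By \eqref{eq:limit} the minimizers on $\gram(f+\epsilon f_0)$ converge to $G$. For small $\epsilon>0$ they all have rank at least three.
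\end{proof}

\begin{example}\label{ex:newton}
Let $1\le k\le d-1$ and let $-w(G)$ be the coefficient of $s^kt^k$ in $G$, a diagonal entry of the Gram matrix. For $p=\sum p_jt^j$ we get
\[
q_w(p)=2(p_{k-1}^2-p_{k-2}\,p_k).
\]
By Newton's inequalities $w\in C_d$. So $\theta_f$ is the unique maximizer of this entry, and we recover the coefficient inequality of \cite[Theorem 0.4]{McC}. For $2\le k\le d-2$ the form $q_w$ is indefinite. Thus $C_d$ is strictly larger than the psd cone for $d\ge4$, whereas the two cones agree for $d=3$.
\end{example}

\section{Forms in at least three variables}\label{sec:more}

With a third variable the singular point disappears. For ternary quartics this is part of \cite[Theorem 6.5]{Vill23}.

\begin{thm}\label{thm:smooth}
Let $n\ge3$ and $d\ge2$. Every boundary point of $\F$ has a $1$-dimensional normal cone. Equivalently, the boundary of $\F$ is a $C^1$ hypersurface in the affine hull of $\F$.
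\end{thm}

By Lemma \ref{lem:compatible} it suffices to show that compatible directions are linearly dependent. So we fix compatible $w_1,w_2$ with $w=w_1+w_2\ne0$ and show that $w_1$ is a multiple of $w$. We begin with ternary forms.

\begin{lem}\label{lem:quartics}
If $n=3$ and $d=2$, then $w_1$ is a multiple of $w$.
\end{lem}

\begin{proof}
Every nonzero $\alpha\in\bigwedge^2R_1$ equals $x\wedge y$ for some basis $x,y,z$ of $R_1$. The space $U=\spn(x^2,xy,y^2,xz,yz)$ is saturated by Lemma \ref{lem:saturated}. As $\dim\sy U=15$ and $\dim\mu(\sy U)=12$, we have $W_U=\alpha\cdot\bigwedge^2R_1$. This space has the basis
\begin{align*}
\alpha^2&=x^2\odot y^2-xy\odot xy,\\
\alpha\,(x\wedge z)&=x^2\odot yz-xy\odot xz,\\
\alpha\,(y\wedge z)&=xy\odot yz-y^2\odot xz .
\end{align*}
If $\lambda(xy)=0$ and $\lambda(x^2)=\frac12$, the values of these tensors at $(\lambda,\lambda)$ are $\lambda(y^2)$, $\lambda(yz)$ and $-2\lambda(y^2)\lambda(xz)$. Every triple with nonzero first entry arises in this way. So if $w(\alpha^2)\ne0$, Proposition \ref{prop:rank1} yields a number $\rho(\alpha)$ with
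\[
w_1(\alpha\beta)=\rho(\alpha)\,w(\alpha\beta)\qquad\text{for all }\beta\in\textstyle\bigwedge^2R_1 .
\]
By Lemma \ref{lem:span} there is $\alpha_0$ with $w(\alpha_0^2)\ne0$. For $\alpha,\beta$ near $\alpha_0$ we have $w(\alpha\beta)\ne0$, and $\alpha\beta=\beta\alpha$ gives $\rho(\alpha)=\rho(\beta)$. Hence $w_1-\rho(\alpha_0)w$ vanishes on $\alpha^2$ for all $\alpha$ near $\alpha_0$, and then for all $\alpha$. These squares span $W$.
\end{proof}

\begin{lem}\label{lem:ternary}
If $n=3$ and $d\ge3$, then $w_1$ is a multiple of $w$.
\end{lem}

\begin{proof}
Define a polynomial on $R_1^d$ by
\[
P(l_1,\dots,l_d)=w\big((l_1\cdots l_{d-2}\otimes l_1\cdots l_{d-2})\,(l_{d-1}\wedge l_d)^2\big),
\]
and define $P_1$ in the same way from $w_1$. By Lemma \ref{lem:span} we have $P\ne0$, and it suffices to show that the rational function $\rho=P_1/P$ is constant. Clearly $\rho$ is symmetric in $l_1,\dots,l_{d-2}$ and in $l_{d-1},l_d$. We claim that it is also invariant under exchanging $l_{d-2}$ and $l_{d-1}$.

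Let $x,y,z$ be a basis of $R_1$, let $p=l_1\cdots l_{d-3}\ne0$, and put
\[
U=p\cdot\spn(x^2y,\ xy^2,\ xyz,\ xz^2,\ yz^2).
\]
These are the cubic monomials $x^iy^jz^k$ with $|i-1|+|j-1|\le1$, so $U$ is saturated. The only coincidence among their pairwise products is $x^2y\cdot yz^2=xy^2\cdot xz^2=(xyz)^2$. Hence $W_U$ has the basis
\begin{align*}
T_1&=(py\otimes py)(x\wedge z)^2=px^2y\odot pyz^2-pxyz\odot pxyz,\\
T_2&=(px\otimes px)(y\wedge z)^2=pxy^2\odot pxz^2-pxyz\odot pxyz .
\end{align*}
Taking $\lambda(pxyz)=0$, we see that $(T_1(\lambda,\lambda),T_2(\lambda,\lambda))$ attains every value in $\R^2$. Proposition \ref{prop:rank1} therefore applies and gives $w_1(T_1)w(T_2)=w_1(T_2)w(T_1)$. This proves the claim.

So $\rho$ is invariant under all permutations of its $d$ arguments. It is also invariant under scaling one argument, and under replacing $l_d$ by $l_d+c\,l_{d-1}$. These operations generate the action of $\gl_d(\R)$ on $d$-tuples of linear forms. This action is transitive on the tuples that span $R_1$, and these are dense because $d\ge3$. Hence $\rho$ is constant.
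\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For a subspace $E\subseteq R_1$ write $W(E)=W_{\R[E]_d}$. Since $\R[E]_d$ is saturated, the restrictions of $w_1,w_2$ to $W(E)$ are compatible directions for forms in $\dim E$ variables. If $\dim E=3$, they are linearly dependent by Lemmas \ref{lem:quartics} and \ref{lem:ternary}.

By Lemma \ref{lem:span} there are nonempty open sets $O,O'\subseteq R_1$ such that $w$ is nonzero on $W(\spn(l,m))$ for all $l\in O$ and $m\in O'$. On this space we then have $w_1=\rho(l,m)\,w$ for a unique number $\rho(l,m)$. Any three linear forms lie in a $3$-dimensional subspace, so
\[
\rho(l,m)=\rho(l,m')=\rho(l',m')\qquad(l,l'\in O,\ m,m'\in O').
\]
Thus $\rho$ is a constant, and $w_1-\rho w$ vanishes on the generators in Lemma \ref{lem:span} with $(l,m)\in O\times O'$. The generators depend polynomially on $l$, $m$ and the coefficients of the factors of $p$ with respect to $l,m$. So $w_1-\rho w$ vanishes on all of them.
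\end{proof}

\section{Large faces}\label{sec:faces}

We return to arbitrary $n,d\ge2$. Although $\dim\F$ grows with $d$, there are always proper faces whose codimension is bounded in terms of $n$. For linearly independent $\xi,\eta\in\R^n$ define $w_{\xi,\eta}\in W^\du$ by $w_{\xi,\eta}(T)=T(\xi,\eta)$.

\begin{thm}\label{thm:faces}
Every proper face of $\F$ has codimension at least $2n-3$. The faces in the directions $\pm w_{\xi,\eta}$ have codimension $2n-3$ if $d=2$, and codimension $2n-1$ if $d\ge3$. If $d=2$, these are the only faces of codimension $2n-3$, and they are parametrized by two copies of the Grassmannian of planes in $\R^n$.
\end{thm}

For ternary quartics this gives the family of $3$-dimensional faces in \cite[Theorem 6.5]{Vill23}. The lower bound comes from changes of coordinates. The Lie algebra $\mathfrak{gl}_n=\spn(x_i\partial_j)$ acts on tensors by $X(p\otimes q)=Xp\otimes q+p\otimes Xq$, and this action preserves $W$.

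\begin{lem}\label{lem:orbit}
For $w\in W^\du$ and $X\in\mathfrak{gl}_n$, the functional $w\circ X$ is constant on $\F^w$.
\end{lem}

\begin{proof}
Let $f\in\interior\Sigma$ and choose $M$ as in Proposition \ref{prop:duality}. If $G=\sum p_i\otimes p_i$ lies in $\gram(f)^w$, then each $p_i$ is in the radical of the psd form $p\mapsto M(p\otimes p)$. Hence $M(XG)=\sum M(p_i\odot Xp_i)=0$. For $G,G'\in\gram(f)^w$ we get $w(X(G-G'))=M(XG)-M(XG')=0$. Now apply Proposition \ref{prop:MM}.
\end{proof}

\begin{prop}\label{prop:secant}
Let $w=\epsilon\,w_{\xi,\eta}$ with $\epsilon=\pm1$. The space of all $u\in W^\du$ that are constant on $\F^w$ has dimension $2n-3$ if $d=2$, and dimension $2n-1$ if $d\ge3$.
\end{prop}

\begin{proof}
As the norm is arbitrary, we may assume that $\xi,\eta$ are the first two unit vectors. Call a monomial of degree $d$ \emph{inner} if it differs from $x_1^d$ and $x_2^d$. A \emph{factorization} of a monomial of degree $2d$ is an unordered pair of monomials of degree $d$ with this product. It is inner if both factors are. A monomial has at most one factorization that is not inner. It has an inner one if and only if its degrees in $x_1$ and in $x_2$ are both at most $2d-2$. Indeed, this condition is necessary, and when it holds we can replace $x_1^d\cdot x_jm'$ with $j\ne1$ by $x_1^{d-1}x_j\cdot x_1m'$, and similarly for $x_2^d$.

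For $s\in\R$ with $\epsilon s>0$, let $U_s\subseteq R_d$ be the kernel of $\lambda_s=\ev_\xi+s\ev_\eta$. It is spanned by the inner monomials and $r_s=sx_1^d-x_2^d$. For $T\in W$ we have $T(\lambda_s,\lambda_s)=2|s|\,w(T)$. Therefore every psd $G\in\sy U_s$ minimizes $w$ on $\gram(\mu(G))$. If $G$ is positive definite on $U_s^\du$, then the face $\gram(\mu(G))^w$ contains $G+T$ for all small $T\in W_{U_s}$.

Let $u$ be constant on $\F^w$.

\emph{Step 1: $u$ vanishes on $W_{U_s}$ for all $s$ near $\epsilon$.}
If $d\ge3$, let $H$ be the group of substitutions $(x_1,x_2)\mapsto(\tau x_1,\tau^{-1}x_2)$ with $\tau>0$. If $d=2$, let $H=\mathrm{SL}_2(\R)$, acting on $x_1,x_2$. In both cases $H$ fixes $w$. For $d=2$ this holds because setting $x_3=\dots=x_n=0$ turns every $T\in W$ into a multiple of $(x_1\wedge x_2)^2$. Put $U=U_\epsilon$ and consider
\[
\Psi\colon H\times\sy U\to R_{2d},\qquad(g,G)\mapsto g\,\mu(G).
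\]
The image of its differential at $(1,G)$ is $\mu(\sy U)+\mathfrak h\,\mu(G)$, where $\mathfrak h$ is the Lie algebra of $H$.

The space $\mu(\sy U)$ contains all monomials with an inner factorization. It also contains $r_\epsilon^2$, the forms $r_\epsilon x_1^{d-1}x_j$ for $j\ne1$, and the forms $r_\epsilon x_2^{d-1}x_j$ for $j\ne2$. So it contains $f_0=x_1^{2d}+x_2^{2d}$. Moreover, the quotient $R_{2d}/\mu(\sy U)$ is spanned by $x_1^{2d}-x_2^{2d}$ if $d\ge3$, and by this form and $x_1^3x_2$ if $d=2$. These generators lie in $\mathfrak hf_0$. Hence $\Psi$ is a submersion at $(1,G)$ for all $G$ in a nonempty Zariski open subset of $\sy U$. Choose such a $G$ that is positive definite on $U^\du$.

Preimages of null sets under a submersion are null sets. By Proposition \ref{prop:MM}, for almost all $(g,G')$ near $(1,G)$ the functional $u$ is constant on
\[
\gram(g\,\mu(G'))^w=g\cdot\gram(\mu(G'))^w,
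\]
so it vanishes on $gW_U$. By continuity it vanishes on $gW_U$ for all $g$ near $1$. The diagonal substitution above maps $U$ to $U_s$ with $s=\epsilon\tau^{2d}$. This completes Step 1.

\emph{Step 2: counting.}
We have $W=\bigoplus_\nu W_\nu$, where $\nu$ runs through the monomials of degree $2d$ and $W_\nu$ is spanned by the differences $m_1\odot m_2-m_3\odot m_4$ of factorizations of $\nu$. By Step 1, $u$ vanishes on differences of inner factorizations. Call the $2n-1$ monomials
\[
x_1^d\cdot x_2^{d-1}x_j,\qquad x_1^{d-1}x_j\cdot x_2^d\qquad(1\le j\le n)
\]
\emph{exceptional}.

We claim that $u$ vanishes on $W_\nu$ if $\nu$ is not exceptional. We may assume that $W_\nu\ne0$ and that $\nu$ has a factorization that is not inner, say $\nu=x_1^d\cdot m$. Then $m$ has degree at most $d-2$ in $x_1$, since $W_\nu\neq0$, and in $x_2$, since $\nu$ is not exceptional. So $m$ is inner, and both $x_1^dm$ and $x_2^dm$ have inner factorizations. For $i=1,2$ let $T_i\in W$ be the difference of $x_i^d\odot m$ and an inner factorization of $x_i^dm$. Then $sT_1-T_2\in W_{U_s}$. Two values of $s$ give $u(T_1)=0$, which proves the claim.

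It follows that $u$ is a linear combination of the $2n-1$ functionals that read off the coefficients of the exceptional factorizations displayed above. Up to nonzero factors these functionals are $w\circ x_2\partial_j$ and $w\circ x_1\partial_j$. So, conversely, they are constant on $\F^w$ by Lemma \ref{lem:orbit}. They are supported on different summands $W_\nu$, and such a functional is nonzero exactly if $\nu$ has an inner factorization. For $d\ge3$ all exceptional monomials have one. For $d=2$ all but $x_1^3x_2$ and $x_1x_2^3$ do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
The second claim is Proposition \ref{prop:secant}. Every proper face is contained in some $\F^w$ with $w\ne0$. By Lemma \ref{lem:orbit} the codimension of $\F^w$ is at least $1+\dim\mathcal O$, where $\mathcal O$ is the $\gl_n(\C)$-orbit of $[w]$ in the projective space of lines in $W^\du\otimes\C$. The closure of $\mathcal O$ contains a closed orbit, which is the orbit of a highest weight line \cite[\S23.3]{FH}.

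The module $W\otimes\C$ is the sum of the Schur modules for the partitions $(2d-2k,2k)$ with $1\le k\le d/2$ \cite[Exercise 6.16]{FH}. If $2k<d$, the corresponding closed orbit is the variety of flags consisting of a line and a plane in $\C^n$, of dimension $2n-3$. If $2k=d$, it is the Grassmannian of planes, of dimension $2n-4$. Hence $\dim\mathcal O\ge2n-4$, with equality only if $\mathcal O$ is closed. This proves the first claim.

Let $d=2$. A face of codimension $2n-3$ then equals $\F^w$ for some $w$ whose orbit $\mathcal O$ is closed. There is only one closed orbit. It consists of the classes $[w_{\xi,\eta}]$ with linearly independent $\xi,\eta\in\C^n$, since for the first two unit vectors $w_{\xi,\eta}$ is an extreme weight vector. The class $[w_{\xi,\eta}]$ corresponds to the plane $\spn(\xi,\eta)$, and real classes correspond to real planes. So $w=\pm w_{\xi,\eta}$ for real $\xi,\eta$. Different rays give different faces by Theorem \ref{thm:smooth} if $n\ge3$, and because $\F$ is a segment if $n=2$.
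\end{proof}

\begin{cor}\label{cor:exposed}
The following are equivalent.
\begin{enumerate}
\item $n=2$ and $d\le3$.
\item Every boundary point of $\F$ is an extreme point.
\item Every face of $\F$ is exposed.
\end{enumerate}
\end{cor}

\begin{proof}
That (1) implies (2) is clear for $d=2$ and is part of \cite[Theorem 5.2]{Vill23} for $d=3$. Clearly (2) implies (3). Assume that (1) fails. If $n=2$, then $\dim W\ge6>2n-1$. If $n\ge3$, multiplication by $x_1^{d-2}\otimes x_1^{d-2}$ embeds the kernel of the Gram map for quartics into $W$, so $\dim W\ge n^2(n^2-1)/12>2n-1$. By Theorem \ref{thm:faces} there is $w\ne0$ with $\dim\F^w>0$.

Let $z$ be an extreme point of $\F^w$. If $n=2$, then $z\ne\Theta$ by Theorem \ref{thm:binary}. So by Theorems \ref{thm:binary} and \ref{thm:smooth} the cone $\normal(z)$ is the ray through $w$. Hence the face $\{z\}$ is not exposed.
\end{proof}

\section{Binary sextics}\label{sec:sextics}

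All results so far hold for every norm. We now take $n=2$, $d=3$ and a norm that agrees on $\Sigma$ with a linear functional $L$. An example is the $L^1$-norm on the unit circle. The union of the fibers over $B$ is then a spectrahedron, so in particular it is semi-algebraic.

As in Section \ref{sec:binary}, we regard $R_k$ as the polynomials in $t$ of degree at most $k$. Let $\ev_\xi\in R_3^\du$ be evaluation at $\xi\in\R$, and let $\ev_\infty$ be the coefficient of $t^3$. Put $w_\xi(T)=T(\ev_\xi,\ev_\infty)$ for $T\in W$. Then $q_{w_\xi}(p_0+p_1t)=(p_0+p_1\xi)p_1$, so $\xi\mapsto w_\xi$ parametrizes an affine line in $W^\du$. Define
\[
\varphi_f(\xi)=\min_{G\in\gram(f)}w_\xi(G-\tilde f),\qquad\varphi(\xi)=\int_B\varphi_f(\xi)\,\mathrm{d}f .
\]
By Proposition \ref{prop:MM}, $\varphi$ is the support function of a translate of $\F$ along this line. The scalar product $(p,q)\mapsto L(pq)$ on $R_3$ induces a Euclidean norm $|\cdot|$ on $R_3^\du$. Let $\psi=\psi(\xi)\in(0,\pi)$ be the angle between $\ev_\xi$ and $\ev_\infty$.

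\begin{thm}\label{thm:sextics}
There is a constant $c>0$ such that for all $\xi\in\R$
\begin{equation}\label{eq:second}
\varphi''(\xi)=-c\,\frac{L\big((t-\xi)^4\big)}{|\ev_\xi|^4}\cdot\frac{(2+\cos^2\psi)\sin\psi-3\psi\cos\psi}{\sin^5\psi}.
\end{equation}
In particular, $\F_{2,6}$ is not semi-algebraic for any norm that is linear on $\Sigma$.
\end{thm}

Let $f$ be positive definite with distinct zeros. Then every boundary point of $\gram(f)$ is an extreme point, four of them have rank two, and all others have rank three (\cite{Sch}, see also \cite[Theorem 5.1]{Vill23}). So $w_\xi$ has a unique minimizer $G_\xi$, which depends continuously and semi-algebraically on $\xi$. Consequently the concave function $\varphi_f$ has a continuous semi-algebraic derivative, and this derivative is locally absolutely continuous.

\begin{lem}\label{lem:second}
The tensor $G_\xi$ has rank three if and only if $f=\sum_{i,j=0}^2g_{ij}e_ie_j$ for some $\sigma>0$ and some positive definite matrix $g=(g_{ij})$, where
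\[
e_0=(t-\xi)^3-\sigma,\qquad e_1=t-\xi,\qquad e_2=(t-\xi)^2 .
\]
In this case
\[
-\varphi_f''(\xi)=\frac{g_{00}g_{11}-g_{01}^2}{\sigma g_{00}} .
\]
At all but finitely many other $\xi$ we have $\varphi_f''(\xi)=0$.
\end{lem}

\begin{proof}
Suppose that $G_\xi$ has rank three and kernel $\R\lambda$. By Proposition \ref{prop:duality} we can scale $\lambda$ so that $w_\xi(T)=T(\lambda,\lambda)$ on $W$. With $p=m=1$ and $l=t-\xi$, this says that the values \eqref{eq:cubic} are $0,1,0$. If $\lambda_1\lambda_2\neq0$, the first and third equations give $\lambda_0\lambda_3=\lambda_1\lambda_2$, contradicting the second. So one of $\lambda_1,\lambda_2$ is zero, hence both are, and $\lambda_0\lambda_3>0$. Thus $\lambda$ is a multiple of $\ev_\xi+\sigma\ev_\infty$ with $\sigma>0$, whose kernel has the basis $e_0,e_1,e_2$. Conversely, a psd Gram tensor with $\ev_\xi+\sigma\ev_\infty$ in its kernel minimizes $w_\xi$, as in the proof of Proposition \ref{prop:rank1}. This proves the first claim.

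Write $f=\sum c_k(t-\xi)^k$. Expanding $\sum g_{ij}e_ie_j$ gives
\begin{equation}\label{eq:coeff}
\begin{gathered}
c_6=g_{00},\qquad c_0=\sigma^2g_{00},\qquad c_1=-2\sigma g_{01},\qquad c_5=2g_{02},\\
c_2=g_{11}-2\sigma g_{02},\qquad c_3=2g_{12}-2\sigma g_{00},\qquad c_4=g_{22}+2g_{01}.
\end{gathered}
\end{equation}
On the open set of all $\xi$ where the rank is three, we have $G_\xi(\ev_\xi,\ev_\infty)=-\sigma g_{00}=-\sqrt{c_6f(\xi)}$. Also $\tilde f(\ev_\xi,\ev_\infty)=f'''(\xi)/120$, as one checks on sixth powers. Differentiating twice,
\[
-\varphi_f''(\xi)=\sqrt{\frac{c_6}{c_0}}\,\Big(c_2-\frac{c_1^2}{4c_0}\Big)+c_5=\frac1\sigma\Big(g_{11}-\frac{g_{01}^2}{g_{00}}\Big).
\]
The remaining $\xi$ form a finite union of points and intervals, and $G_\xi$ is constant on each of the intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sextics}]
We write $\doteq$ for equality up to a positive factor that depends only on $L$. Since $\varphi_f$ is homogeneous in $f$, we have $\varphi(\xi)\doteq\int_\Sigma\varphi_f(\xi)e^{-L(f)}\,\mathrm{d}f$. We may differentiate once under the integral, because $|\varphi_f'|$ is bounded by a multiple of $L(f)$. By Tonelli's theorem, $-\varphi'$ is then, up to a positive factor, an indefinite integral of
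\[
J(\xi)=\int_\Sigma-\varphi_f''(\xi)\,e^{-L(f)}\,\mathrm{d}f .
\]

The substitution \eqref{eq:coeff} is triangular in the order $g_{00},\sigma,g_{01},g_{02},g_{11},g_{12},g_{22}$. It is injective, and its Jacobian has absolute value $16\sigma^2g_{00}$. Let $\Lambda$ be the positive definite matrix $(L(e_ie_j))$. By Lemma \ref{lem:second}, for almost all $\xi$,
\[
J(\xi)\doteq\int_0^\infty\sigma\int_{g\succ0}\adj(g)_{22}\,e^{-\tr(\Lambda g)}\,\mathrm{d}g\,\mathrm{d}\sigma .
\]
Put $g=\Lambda^{-1/2}k\Lambda^{-1/2}$. Then $\mathrm{d}g=\det(\Lambda)^{-2}\,\mathrm{d}k$ and $\adj(g)=\det(\Lambda)^{-1}\Lambda^{1/2}\adj(k)\Lambda^{1/2}$. By orthogonal invariance, $\int_{k\succ0}\adj(k)e^{-\tr k}\,\mathrm{d}k$ is a positive multiple of the identity. So the inner integral is a fixed positive multiple of $\Lambda_{22}/\det(\Lambda)^3$, where $\Lambda_{22}=L((t-\xi)^4)$.

In the monomial basis, the functional $p\mapsto\det(e_0,e_1,e_2,p)$ equals $\pm(\ev_\xi+\sigma\ev_\infty)$. Hence $\det\Lambda\doteq|\ev_\xi+\sigma\ev_\infty|^2$. Substituting $\sigma=\tau|\ev_\xi|/|\ev_\infty|$ yields
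\[
J(\xi)\doteq\frac{L\big((t-\xi)^4\big)}{|\ev_\xi|^4}\int_0^\infty\frac{\tau\,\mathrm{d}\tau}{(1+2\tau\cos\psi+\tau^2)^3}.
\]
The last integral is elementary and equals $\big((2+\cos^2\psi)\sin\psi-3\psi\cos\psi\big)/(8\sin^5\psi)$. The result is continuous in $\xi$, so \eqref{eq:second} holds for all $\xi$.

The functions $\cos\psi(\xi)$ and $\sin\psi(\xi)$ are semi-algebraic. Since $\xi^{-3}\ev_\xi\to\ev_\infty$ as $\xi\to\pm\infty$, the first of them takes every value in $(-1,1)$. If $\F$ were semi-algebraic, then so would be $\varphi''$. By \eqref{eq:second}, $\psi$ would be semi-algebraic on the set where $\cos\psi\ne0$. Then $\arccos$ would be semi-algebraic on $(0,1)$, which is false.
\end{proof}

\section{Questions}\label{sec:questions}

The singular points of $\F$ are now known in all cases. Three related problems are not settled here.

\begin{rem}
We have not classified all faces of positive dimension. For $d\ge3$, Theorem \ref{thm:faces} only shows that the least codimension of a proper face is $2n-3$, $2n-2$ or $2n-1$. Which value occurs? By Lemma \ref{lem:orbit} it suffices to examine the directions whose $\gl_n$-orbit has dimension at most $2n-2$.
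\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:sextics} uses that the norm is linear on $\Sigma$. Is there some other norm for which $\F_{2,6}$ is semi-algebraic? We also leave open Vill's question whether the fiber body of ternary quartics is semi-algebraic.
\end{rem}

\begin{rem}
Lemma \ref{lem:compatible} and Proposition \ref{prop:rank1} apply equally to sums of squares of linear forms on an irreducible nondegenerate projective variety with dense real points. Among Veronese varieties, only the rational normal curves of degree at least three have a singular fiber body. Which other varieties do?
\end{rem}

\end{document}
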